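\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\Fn{\operatorname{Fn}}
\newcommand\cee{\mathfrak{c}}
\newcommand\axiom{\mathsf}
\newcommand\PFA{\axiom{PFA}}
\newcommand\MA{\axiom{MA}}
\newcommand\CH{\axiom{CH}}
\newcommand\ZFC{\axiom{ZFC}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\calB{\mathcal{B}}
\newcommand\calC{\mathcal{C}}
\newcommand\calO{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$\PFA$ and a trichotomy for uncountable compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under the Proper Forcing Axiom every uncountable compact Hausdorff space
contains a converging $\omega_1$-sequence, an uncountable subspace of the real
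line, or an uncountable subspace of the Sorgenfrey line.
In particular it has a Lindel\"of subspace of cardinality~$\aleph_1$.
The same axiom implies that every perfectly normal compact space has an
irreducible map onto a compact metrizable space that is at most two-to-one
over a dense $G_\delta$-set.
\end{abstract}

\maketitle

\section*{Introduction}

Dow and Hart showed in~\cite{DH2} that under $\PFA$ a compact Hausdorff space
without non-trivial converging $\omega_1$-sequences is first-countable.
In~\cite{DH1} they had obtained this dichotomy in certain ccc extensions of
models of~$\CH$, where it came with a second conclusion: the spaces in question
have many Lindel\"of subspaces of cardinality~$\aleph_1$.
That conclusion bears on a problem of Hajnal and Juh\'asz~\cite{HJ}, who
deduced from~$\CH$ that every uncountable compact space has such a subspace;
see also~\cite{BT}.
A converging $\omega_1$-sequence together with its limit is Lindel\"of.
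Under~$\PFA$ the problem therefore reduces to first-countable spaces, and
about these the dichotomy is silent.

Our main result, in Section~\ref{sec:main}, deals with these spaces: $\PFA$
implies that every uncountable first-countable compact space contains an
uncountable subspace of the real line or of the Sorgenfrey line.
This turns the dichotomy into a trichotomy for all uncountable compact spaces
and answers the question of Hajnal and Juh\'asz under~$\PFA$.
In Section~\ref{sec:CH} we check that the trichotomy fails under~$\CH$ and
that under~$\PFA$ the subspaces cannot be required to have
cardinality~$\aleph_2$.

The closest earlier theorem known to us is Gruenhage's~\cite{G}: under~$\PFA$
an uncountable first-countable cometrizable space has an uncountable subspace
that is discrete or embeds in one of the two lines.
We assume compactness instead of cometrizability, and we dispense with the
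discrete alternative, which is useless for finding Lindel\"of subspaces.

The trichotomy comes from a Ramsey-type theorem for the fibres of a map onto a
metrizable space.
In Section~\ref{sec:perfect} we apply that theorem to Fremlin's problem,
which asks whether it is consistent that every perfectly normal compact space
has an at most two-to-one map onto a metrizable space; see~\cite{GM}.
Todor\v{c}evi\'c~\cite{T2} proved that such maps exist for compact sets of
functions of the first Baire class.
We show that under~$\PFA$, and without any definability assumption, there is
always an irreducible map that is at most two-to-one over a dense
$G_\delta$-set.

We do not settle Fremlin's problem itself, nor do we decide whether the theorem
of Hajnal and Juh\'asz is provable in~$\ZFC$.

The forcing argument follows the method for open colourings of Abraham, Rubin
and Shelah~\cite{ARS} and Todor\v{c}evi\'c~\cite{T1}.
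Forcing limits to exist along an uncountable set is also the theme of Hart and
Kunen's~\cite{HK}.
What makes these methods applicable here is Lemma~\ref{lemma:pair}, which uses
compactness to find the two points in a fibre that will serve as limits.

\section{Some preliminaries}

All spaces are Hausdorff and all maps between spaces are continuous.

\subsection*{Converging $\omega_1$-sequences}

An injective sequence of length~$\omega_1$ \emph{converges} to~$x$ when each
neighbourhood of~$x$ contains all but countably many of its terms.
A space without such sequences is \emph{$\omega_1$-free}.
We shall use the main result of~\cite{DH2} in the following form.

\begin{theorem}[Dow and Hart, $\PFA$]\label{thm:DH}
Every $\omega_1$-free compact space is first-countable.
\end{theorem}

\subsection*{Fibres and split sets}

Let $\pi:X\to M$ be a map from a compact space onto a compact metrizable space.
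We write $X_t$ for the fibre $\pi^{-1}(t)$.
If $U$ is open in~$X$ then the set
$$
U^\#=\{t\in M:X_t\subseteq U\}
$$
is open in~$M$.
The map is \emph{irreducible} if $U^\#\neq\emptyset$ for every non-empty
open~$U$.
Every~$\pi$ has an irreducible restriction to a closed subspace that is still
mapped onto~$M$.

\begin{definition}
A subset $A$ of~$M$ is \emph{split} if there is a map $g:X\to[0,1]^\omega$ that
is non-constant on~$X_t$ for all but countably many $t\in A$.
\end{definition}

The split sets form a $\sigma$-ideal, possibly improper, that contains all
countable sets.

\begin{lemma}\label{lemma:split}
\leavevmode
\begin{enumerate}
\item If $U_1$, \dots, $U_k$ are cozero sets in~$X$ then
      $\bigl(\bigcup_iU_i\bigr)^\#\setminus\bigcup_iU_i^\#$ is split.
\item If $\pi$ is irreducible then every split set that contains no isolated
      points of~$M$ is meagre.
\end{enumerate}
\end{lemma}

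\begin{proof}
For~(1) let $U_i$ be the cozero set of~$f_i:X\to[0,1]$.
If all the~$f_i$ are constant on~$X_t$ and $X_t$ meets~$U_i$ then
$X_t\subseteq U_i$.
So $\langle f_1,\dots,f_k\rangle$ is non-constant on every fibre over the set
in question.

For~(2) let $f:X\to[0,1]$ and $\varepsilon>0$.
Every non-empty open set~$V$ in~$M$ contains a non-empty set~$U^\#$, where $U$ is
an open subset of~$\pi^{-1}[V]$ on which $f$ varies by less than~$\varepsilon$.
Hence the set of~$t$ for which $f[X_t]$ has diameter at least~$\varepsilon$ is
nowhere dense.
A set as in~(2) is covered by countably many such sets and countably many
non-isolated points.
\end{proof}

\subsection*{Two doublings}

Let $Z\subseteq\R$.
The \emph{double arrow} $A(Z)$ is the subspace $Z\times2$ of the
lexicographically ordered space $\R\times2$.
Its subspace $Z\times\{1\}$ is a copy of~$Z$ with the Sorgenfrey topology.
The \emph{Alexandroff duplicate} $D(Z)$ is the set $Z\times2$ in which the
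points $\langle t,1\rangle$ are isolated and the basic neighbourhoods
of~$\langle t,0\rangle$ are the sets
$(V\times2)\setminus\{\langle t,1\rangle\}$, with $V$ a neighbourhood of~$t$
in~$Z$.

\section{$\CH$ is not enough}
\label{sec:CH}

The example below is a split Cantor set in the style of Filippov~\cite{F}.
Its hypothesis follows from~$\CH$ and also from~$\MA$.

\begin{proposition}\label{prop:CH}
Assume that the Cantor set is not the union of fewer than~$\cee$ nowhere dense
sets.
Then there is a first-countable compact space of cardinality~$\cee$ in which no
subspace of cardinality~$\cee$ embeds in the real line or in the Sorgenfrey
line.
\end{proposition}

\begin{proof}
Enumerate $2^\omega$ without repetitions as $\{t_\alpha:\alpha<\cee\}$, and the
closed subsets of $2^\omega\times2^\omega$ as $\{C_\alpha:\alpha<\cee\}$.
For $t=t_\alpha$ choose $f_t\in2^\omega$ outside all those vertical sections
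$(C_\beta)_t$, with $\beta<\alpha$, that are nowhere dense.

For distinct $s,t\in2^\omega$ let $\Delta(s,t)$ be the first place where they
differ.
Give $X=2^\omega\times2$ the topology in which the basic neighbourhoods
of~$\langle t,i\rangle$ are
$$
N(t,i,n)=\{\langle t,i\rangle\}\cup
 \{\langle s,j\rangle:s\neq t,\ \Delta(s,t)\ge n,\ f_t(\Delta(s,t))=i\}.
$$
The sets $N(t,0,n)$ and $N(t,1,n)$ partition the preimage of the $n$th basic
neighbourhood of~$t$.
So $X$ is Hausdorff and first-countable, and the projection onto~$2^\omega$ is
perfect, which makes $X$ compact.

Suppose that a subspace of cardinality~$\cee$ embeds in one of the two lines.
We may take it to be of the form $A\times\{i\}$ and identify it with its image.
For each of its points $y=\langle t,i\rangle$ there is a rational $q>y$ such
that $N(t,i,0)$ contains all points of the subspace that lie in~$[y,q)$.
After shrinking~$A$ we have the same~$q$ for all points.
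Then for distinct $s,t\in A$ we have
$$
f_s(\Delta(s,t))=i\quad\text{or}\quad f_t(\Delta(s,t))=i.
$$
Let $C_\beta$ be the closure of $\{\langle t,f_t\rangle:t\in A\}$.
The property just displayed passes to any two points of~$C_\beta$ with distinct
first coordinates.

If $t=t_\alpha\in A$ and $\alpha>\beta$ then $(C_\beta)_t$ contains~$f_t$, hence
it contains all extensions of some finite sequence~$\sigma$.
Uncountably many~$t$ share the same~$\sigma$, and among them are $s$ and~$t$
with $\Delta(s,t)\ge|\sigma|$.
If $f$ extends~$\sigma$ and $f(\Delta(s,t))\neq i$ then $\langle s,f\rangle$ and
$\langle t,f\rangle$ belong to~$C_\beta$ and violate the property.
\end{proof}

Under~$\CH$ this space refutes Theorem~\ref{thm:main} below.
Under~$\PFA$ it shows that the subspaces provided by that theorem cannot in
general have cardinality larger than~$\aleph_1$.

\section{The main result}
\label{sec:main}

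\begin{theorem}[$\PFA$]\label{thm:main}
Every uncountable compact Hausdorff space contains at least one of the
following:
\begin{enumerate}
\item a non-trivial converging $\omega_1$-sequence;
\item a copy of an uncountable subspace of the real line;
\item a copy of an uncountable subspace of the Sorgenfrey line.
\end{enumerate}
\end{theorem}

We derive this from a statement about fibres.
An \emph{orientation} of a space~$T$ is an irreflexive relation~$\prec$ that is
open in $T\times T$ and relates any two distinct points in at least one
direction.
We need two examples: the usual order on a set of reals, and the
relation~$\neq$.

\begin{theorem}[$\PFA$]\label{thm:fibres}
Let $\pi$ map the first-countable compact space~$X$ onto the compact metrizable
space~$M$.
Let $T\subseteq M$ be a set that is not split, and let $\prec$ be an orientation
of~$T$.
Then there are an uncountable set $Z\subseteq T$ and points $l_t,r_t\in X_t$,
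for $t\in Z$, with the following property.
Whenever $t\in Z$ and $L$ and~$R$ are neighbourhoods of $l_t$ and~$r_t$
respectively, there is a neighbourhood~$V$ of~$t$ such that every
$s\in Z\cap V\setminus\{t\}$ satisfies
$$
(s\prec t\text{ and }X_s\subseteq L)\quad\text{or}\quad
(t\prec s\text{ and }X_s\subseteq R).
$$
\end{theorem}

The points $l_t$ and~$r_t$ may coincide.
We fix $X$, $\pi$, $M$, $T$ and~$\prec$ until the proof is complete, together
with a countable base~$\calB$ for~$M$.

The proof is organized around a graph.
Let $\calO$ be the family of open subsets of~$M$, with the topology generated by
the sets $\{O:B\subseteq O\}$, where $B\in\calB$.
Put $\Sigma=T\times\calO\times\calO$.
This auxiliary space is not Hausdorff, but it is second-countable, and that is
all we need.
Call $\langle s,P,Q\rangle$ and $\langle t,P',Q'\rangle$ \emph{adjacent} if
$$
(s\prec t,\ s\in P',\ t\in Q)\quad\text{or}\quad(t\prec s,\ t\in P,\ s\in Q').
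$$
Adjacency is symmetric and irreflexive, and it is open in $\Sigma\times\Sigma$.
A subset of~$\Sigma$ is \emph{independent} if no two of its points are adjacent.
By openness the closure of an independent set is independent.
For each~$t$ the set $\{t\}\times\calO\times\calO$ is closed and independent.

The first lemma is a theorem of~$\ZFC$.

\begin{lemma}\label{lemma:pair}
Let $\calC$ be a countable family of independent sets.
There are $t\in T$ and $l,r\in X_t$ such that
$\langle t,L^\#,R^\#\rangle\notin\bigcup\calC$ for all cozero neighbourhoods $L$
of~$l$ and $R$ of~$r$.
\end{lemma}

\begin{proof}
Suppose not, and let $t\in T$.
By compactness $X_t\times X_t$ is covered by finitely many rectangles
$L\times R$, with cozero sides, for which
$\langle t,L^\#,R^\#\rangle\in\bigcup\calC$.
For $x\in X_t$ take the intersection of all sides of these rectangles that
contain~$x$.
This yields finitely many cozero sets $U^t_1$, \dots, $U^t_k$ that cover~$X_t$,
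and each product $U^t_i\times U^t_j$ lies inside one of the rectangles.
So for all $i,j\le k$ we have sets $L^t_{ij}\supseteq U^t_i$ and
$R^t_{ij}\supseteq U^t_j$ and a member $C_{ij}$ of~$\calC$ such that
$$
\bigl\langle t,(L^t_{ij})^\#,(R^t_{ij})^\#\bigr\rangle\in C_{ij}.
$$
Also choose $B\in\calB$ with $t\in B\subseteq\bigl(\bigcup_iU^t_i\bigr)^\#$.

There are only countably many possibilities for~$k$, the matrix
$\langle C_{ij}\rangle$ and the set~$B$.
Hence there is a set $A\subseteq T$ that is not split and on which these data
are constant.
Write $G_t=\bigcup_i(U^t_i)^\#$.
Because $A\subseteq B$, Lemma~\ref{lemma:split} shows that $A\setminus G_t$ is
split for every $t\in A$.

We claim that there are distinct $s,t\in A$ with $s\in G_t$ and $t\in G_s$.
For each $t\in A$ the open set~$G_t$ meets~$A$, so it contains a member
of~$\calB$ that meets~$A$.
One such member~$I$ serves for all~$t$ in a subset~$A'$ of~$A$ that is not split.
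Take $s\in A\cap I$; then $s\in G_t$ for all $t\in A'$.
The set $(A'\setminus G_s)\cup\{s\}$ is split, and any $t\in A'$ outside it is
as required.

The claim is symmetric in $s$ and~$t$, so we may assume $s\prec t$.
Choose $i$ and~$j$ such that $s\in(U^t_i)^\#$ and $t\in(U^s_j)^\#$.
Then $s\in(L^t_{ij})^\#$ and $t\in(R^s_{ij})^\#$.
This says that the triples associated with $s$ and~$t$ and the pair
$\langle i,j\rangle$ are adjacent.
Both belong to the independent set~$C_{ij}$, a contradiction.
\end{proof}

We now force with $\Fn(\omega_1,2,\aleph_1)$, the partial order of countable
partial functions from~$\omega_1$ to~$2$.
It is countably closed and it forces~$\CH$.
Since no reals are added, the space~$\Sigma$ and its finite powers keep the same
points and the same closed sets.

In the extension we construct an increasing sequence
$\langle N_\alpha:\alpha<\omega_1\rangle$ of countable elementary substructures
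of a large~$H(\kappa)$ whose union contains all reals.
We let $N_0$ contain $\Sigma$, a countable base for it, and the adjacency
relation.
Given~$N_\alpha$, let $\calC_\alpha$ be the family of closed independent sets
that belong to~$N_\alpha$.
This is a countable set of ground-model objects, so it lies in the ground model
and we can apply Lemma~\ref{lemma:pair} \emph{there}.
We get $t_\alpha\in T$ and $l_\alpha,r_\alpha\in X_{t_\alpha}$.
Still in the ground model we choose decreasing local bases of cozero sets,
$\langle L_{\alpha,n}:n\in\omega\rangle$ at~$l_\alpha$ and
$\langle R_{\alpha,n}:n\in\omega\rangle$ at~$r_\alpha$.
Thus the points
$$
\sigma_{\alpha,n}=
 \bigl\langle t_\alpha,L_{\alpha,n}^\#,R_{\alpha,n}^\#\bigr\rangle
$$
lie in no member of~$\calC_\alpha$.
We put them into~$N_{\alpha+1}$.
Note that $t_\alpha\notin N_\alpha$, so the~$t_\alpha$ are distinct.

\begin{lemma}\label{lemma:tuples}
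Let $n\in\omega$ and $m\ge1$.
Every uncountable family of pairwise disjoint increasing $m$-tuples of countable
ordinals has two members, $\langle\alpha_1,\dots,\alpha_m\rangle$ and
$\langle\beta_1,\dots,\beta_m\rangle$, such that $\sigma_{\alpha_i,n}$ and
$\sigma_{\beta_i,n}$ are adjacent for all~$i$.
\end{lemma}

\begin{proof}
Let $F$ be the closure in~$\Sigma^m$ of the set of tuples
$\langle\sigma_{\beta_1,n},\dots,\sigma_{\beta_m,n}\rangle$ that come from the
family.
It is coded by a real, so $F\in N_\delta$ for some~$\delta$.
Take a member $\langle\alpha_1,\dots,\alpha_m\rangle$ of the family with
$\alpha_1\ge\delta$ and write $\sigma_i=\sigma_{\alpha_i,n}$.

We choose basic open sets $O_m$, \dots, $O_1$ in~$\Sigma$, in this order, such
that every point of~$O_i$ is adjacent to~$\sigma_i$ and such that for
$j=m,\dots,0$:
\begin{itemize}
\item[$(*)_j$] there is $\tau\in F$ with $\tau_i=\sigma_i$ for $i\le j$ and
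               $\tau_i\in O_i$ for $i>j$.
\end{itemize}
Statement $(*)_m$ is clear.
Assume $(*)_j$, where $j\ge1$, and consider
$$
S=\{\tau_j:\tau\in F,\ \tau_i=\sigma_i\text{ for }i<j,\
            \tau_i\in O_i\text{ for }i>j\}.
$$
This set belongs to~$N_{\alpha_j}$ and contains~$\sigma_j$.
The points of~$S$ that are adjacent to no point of~$S$ form an independent set,
whose closure is a member of~$\calC_{\alpha_j}$.
So $\sigma_j$ is not one of them, and it is adjacent to some point of~$S$.
By openness that point has a basic neighbourhood~$O_j$ that consists of points
adjacent to~$\sigma_j$.
This gives $(*)_{j-1}$.

By $(*)_0$ the open set $\prod_iO_i$ meets~$F$.
It therefore contains a tuple that comes from a member
$\langle\beta_1,\dots,\beta_m\rangle$ of the family.
\end{proof}

For $\alpha<\omega_1$ and $n\in\omega$ let
$$
P(\alpha,n)=\{s\in T\cap L_{\alpha,n}^\#:s\prec t_\alpha\}\cup
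            \{s\in T\cap R_{\alpha,n}^\#:t_\alpha\prec s\}.
$$
These sets are open in~$T$ and decrease with~$n$.
If $\sigma_{\alpha,n}$ and $\sigma_{\beta,n}$ are adjacent then
$t_\beta\in P(\alpha,n)$ and $t_\alpha\in P(\beta,n)$.

Our second partial order, $\Q$, consists of pairs $\langle a,e\rangle$, ordered
by reverse inclusion in both coordinates.
Here $a$ is a finite subset of~$\omega_1$ and $e$ is a finite set of
\emph{promises} $\langle\alpha,n,V\rangle$, with $\alpha\in a$, $n\in\omega$ and
$t_\alpha\in V\in\calB$.
We require that each promise is kept:
$$
\text{if }\langle\alpha,n,V\rangle\in e,\ \beta\in a\setminus\{\alpha\}
\text{ and }t_\beta\in V\text{ then }t_\beta\in P(\alpha,n).
$$

\begin{lemma}\label{lemma:ccc}
The partial order $\Q$ is ccc.
\end{lemma}

\begin{proof}
Take uncountably many conditions.
Only countably many conditions have a given first coordinate.
So we may assume that the first coordinates form a $\Delta$-system in which each
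is the union of the root and an increasing tuple
$\langle\alpha_1,\dots,\alpha_m\rangle$ above it, with $m\ge1$ fixed.

For each condition $\langle a,e\rangle$ and each~$i$ choose $W_i\in\calB$
containing~$t_{\alpha_i}$ such that $W_i\cap T\subseteq P(\gamma,k)$ whenever
$\langle\gamma,k,V\rangle\in e$, $\gamma\neq\alpha_i$ and $t_{\alpha_i}\in V$.
After thinning out we may assume the following.
\begin{itemize}
\item The order isomorphism between the first coordinates of two conditions
      carries the promises of the one onto those of the other.
\item For each $V$ that occurs in a promise, the set $\{i:t_{\alpha_i}\in V\}$
      is the same for all conditions.
\item The sets $W_1$, \dots, $W_m$ are the same for all conditions.
\end{itemize}
Let $n$ be at least as large as all integers that occur in the promises.
Lemma~\ref{lemma:tuples} provides two of our conditions, with tuples
$\langle\alpha_1,\dots,\alpha_m\rangle$ and
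$\langle\beta_1,\dots,\beta_m\rangle$, for which $\sigma_{\alpha_i,n}$ and
$\sigma_{\beta_i,n}$ are adjacent for all~$i$.
We show that their coordinatewise union is a condition.

By symmetry it suffices to consider a promise $\langle\gamma,k,V\rangle$ of the
first condition and an~$i$ with $t_{\beta_i}\in V$.
Then $t_{\alpha_i}\in V$ as well.
If $\gamma\neq\alpha_i$ then $t_{\beta_i}\in W_i\cap T\subseteq P(\gamma,k)$.
If $\gamma=\alpha_i$ then adjacency gives
$t_{\beta_i}\in P(\alpha_i,n)\subseteq P(\gamma,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Every $\langle\{\alpha\},\emptyset\rangle$ is a condition and $\Q$ is ccc.
Hence some condition forces the union~$H$ of the first coordinates in the
generic filter to be uncountable, and we restrict~$\Q$ to its extensions.
Given $\langle a,e\rangle$, $\alpha\in a$ and $n\in\omega$, we can add a promise
$\langle\alpha,n,V\rangle$ by taking $V$ so small that it contains no
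other~$t_\beta$ with $\beta\in a$.
It is therefore forced that for all $\alpha\in H$ and $n\in\omega$ there is
$V_{\alpha,n}\in\calB$, containing~$t_\alpha$, such that
\begin{equation}\label{eq:kept}
\text{if }\beta\in H\setminus\{\alpha\}\text{ and }t_\beta\in V_{\alpha,n}
\text{ then }t_\beta\in P(\alpha,n).
\end{equation}

Return to the ground model.
The iteration $\Fn(\omega_1,2,\aleph_1)*\dot\Q$ is proper.
For $\xi<\omega_1$ let $\dot\alpha_\xi$ name the $\xi$th element of~$H$.
The points $t_\alpha$, $l_\alpha$ and~$r_\alpha$, the two local bases and the
sequence $\langle V_{\alpha,n}:n\in\omega\rangle$ attached to $\dot\alpha_\xi$
are ground-model objects, except possibly the last, whose terms are.
So there are $\aleph_1$ many dense sets that decide, for each~$\xi$ and~$n$, the
three points, the two bases and the set~$V_{\alpha,n}$.
By~$\PFA$ there is a filter that meets them all.

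The points~$t_\alpha$ determined by this filter are distinct; let $Z$ be the set
of these points.
Each instance of~\eqref{eq:kept} is a statement about ground-model objects that
are decided by a single condition in the filter, hence it is true.
As the sets $L_{\alpha,n}$ and $R_{\alpha,n}$ form decreasing local bases, this
is the conclusion of the theorem.
\end{proof}

When the orientation is the usual order we can identify the subspace that the
points $l_t$ and~$r_t$ form.

\begin{lemma}\label{lemma:shape}
Suppose that in Theorem~\ref{thm:fibres} the space~$T$ is identified with a
subspace of~$\R$ and that $\prec$ is the usual order.
After passing to an uncountable subset of~$Z$ one of the following holds.
\begin{enumerate}
\item $l_t\neq r_t$ for all $t\in Z$, and $\bigcup_{t\in Z}\{l_t,r_t\}$ is
      homeomorphic to~$A(Z)$.
\item $l_t=r_t$ for all $t\in Z$, and $\{r_t:t\in Z\}$ is homeomorphic to~$Z$.
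      If, in addition, $x_t\in X_t\setminus\{r_t\}$ for all $t\in Z$ then
      $\bigcup_{t\in Z}\{r_t,x_t\}$ is homeomorphic to~$D(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $Z$ so that the points $l_t$ and~$r_t$ are always distinct or always
equal.

In the first case take disjoint open neighbourhoods $L$ of~$l_t$ and $R$
of~$r_t$.
For all sufficiently small open $V\ni t$ the trace of $R\cap\pi^{-1}[V]$ on our
subspace is
$$
\{r_t\}\cup\bigcup\{\{l_s,r_s\}:s\in Z\cap V,\ s>t\}.
$$
Since $R$ may be taken arbitrarily small these sets form a local base at~$r_t$.
The situation at~$l_t$ is symmetric, and we recognize~$A(Z)$.

In the second case every neighbourhood of~$r_t$ contains the whole fibre~$X_s$
for all $s\in Z\setminus\{t\}$ close to~$t$.
So $t\mapsto r_t$ is continuous, with inverse~$\pi$.
If the points~$x_t$ are given, separate $x_t$ from~$r_t$ by disjoint open sets
and intersect these with~$\pi^{-1}[V]$ for small~$V$.
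This isolates~$x_t$ and gives~$r_t$ the neighbourhoods it has in~$D(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be uncountable, compact and $\omega_1$-free.
By Theorem~\ref{thm:DH} it is first-countable.
Compact scattered first-countable spaces are countable, so $K$ is not scattered
and hence maps onto~$[0,1]$.
Let $X$ be a closed subspace that is mapped irreducibly onto~$[0,1]$.
By Lemma~\ref{lemma:split} and the Baire category theorem the set $T=[0,1]$ is
not split.
Apply Theorem~\ref{thm:fibres} with the usual order, and then
Lemma~\ref{lemma:shape}.
The subspace $\{r_t:t\in Z\}$ is a copy of~$Z$ with either its Sorgenfrey
topology or its usual topology.
\end{proof}

We can now answer the question of Hajnal and Juh\'asz under~$\PFA$, and for a
wider class of spaces.
Recall that a regular space is a \emph{Lindel\"of $\Sigma$-space} if it is the
image of a separable metrizable space under an upper semicontinuous
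compact-valued map.
Every compact space is one.

\begin{corollary}[$\PFA$]
Every uncountable Lindel\"of $\Sigma$-space, in particular every uncountable
compact Hausdorff space, has a Lindel\"of subspace of cardinality~$\aleph_1$.
\end{corollary}

\begin{proof}
A converging $\omega_1$-sequence with its limit is Lindel\"of, and both lines
are hereditarily Lindel\"of.
So Theorem~\ref{thm:main} applies if one of the compact values is uncountable.
If all values are countable, choose $\aleph_1$ many points of the domain whose
values have an uncountable union.
That union has cardinality~$\aleph_1$, and it is Lindel\"of because it is an
upper semicontinuous compact-valued image of a Lindel\"of space.
\end{proof}

Lemma~\ref{lemma:shape} also identifies the obstructions to having a large
metrizable subspace.
This should be compared with the roles of the double arrow and the duplicate of
the Cantor set in~\cite{T2}.

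\begin{corollary}[$\PFA$]\label{cor:dense}
A separable $\omega_1$-free compact space has a dense metrizable
$G_\delta$-subspace, or it contains a copy of $A(Z)$ or~$D(Z)$ for some
uncountable $Z\subseteq\R$.
\end{corollary}

\begin{proof}
Such a space~$X$ is first-countable and separable, so it has a countable
$\pi$-base.
For each member of it take a non-zero function into~$[0,1]$ that vanishes
outside that member.
The diagonal of these functions is an irreducible map~$\pi$ onto a compact
metrizable space~$M$.
By irreducibility the fibre over an isolated point of~$M$ is a singleton.

Remove from~$M$ the boundaries of the members of a countable base.
What remains is a dense $G_\delta$-set that is zero-dimensional and hence embeds
in~$\R$.
Let $T$ be the set of its points whose fibres are not singletons.

If $T$ is meagre then there is a dense $G_\delta$-set~$G$ in~$M$ over which all
fibres are singletons.
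Its preimage is a dense $G_\delta$-set in~$X$, and $\pi$ maps it
homeomorphically onto~$G$.
If $T$ is not meagre then it is not split, by Lemma~\ref{lemma:split}, and we
apply Theorem~\ref{thm:fibres} and Lemma~\ref{lemma:shape}.
\end{proof}

\section{Perfectly normal spaces}
\label{sec:perfect}

A perfectly normal compact space is first-countable and has no uncountable
discrete subspace.
In the situation of Theorem~\ref{thm:fibres} this leaves no room for a third
point in the fibres.

\begin{theorem}[$\PFA$]\label{thm:three}
Let $\pi$ map a perfectly normal compact space~$X$ onto a compact metrizable
space.
Then there is a single map $g:X\to[0,1]^\omega$ that is non-constant on every
fibre of~$\pi$ with at least three points.
\end{theorem}

\begin{proof}
Let $T=\{t:|X_t|\ge3\}$.
It suffices to show that $T$ is split, because the countably many exceptional
fibres can be dealt with by adding countably many coordinates to~$g$.

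If $T$ is not split, apply Theorem~\ref{thm:fibres} with the
orientation~$\neq$.
For $t\in Z$ pick $x_t\in X_t\setminus\{l_t,r_t\}$.
Take an open neighbourhood~$U$ of~$x_t$ that is disjoint from neighbourhoods $L$
of~$l_t$ and $R$ of~$r_t$, and let $V$ be as in the theorem.
Then $U\cap\pi^{-1}[V]$ contains no~$x_s$ with $s\neq t$.
So $\{x_t:t\in Z\}$ is an uncountable discrete subspace, a contradiction.
\end{proof}

\begin{corollary}[$\PFA$]
Let $X$ be a perfectly normal compact space.
\begin{enumerate}
\item There is an irreducible map from~$X$ onto a compact metrizable space, and
      every such map is at most two-to-one over a dense $G_\delta$-set.
\item If $X$ has a finite-to-one map onto a metrizable space then it has one
      that is at most two-to-one.
\end{enumerate}
\end{corollary}

\begin{proof}
Juh\'asz~\cite{J} proved that under $\MA+\neg\CH$ perfectly normal compact
spaces are separable.
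So an irreducible map exists, as in the proof of Corollary~\ref{cor:dense}.
For any such map the set of points whose fibres have at least three elements
contains no isolated points, and it is split by Theorem~\ref{thm:three}.
By Lemma~\ref{lemma:split} it is meagre.
This proves~(1).

For~(2) let $\pi_0$ be finite-to-one.
Given~$\pi_n$, take $g_n$ from Theorem~\ref{thm:three} and let $\pi_{n+1}$ be
the diagonal of $\pi_n$ and~$g_n$, considered as a map onto its image.
For $x\in X$ the fibres of the maps~$\pi_n$ through~$x$ form a decreasing
sequence of finite sets.
It decreases strictly as long as its terms have at least three points.
The diagonal of all the~$\pi_n$ is therefore at most two-to-one.
\end{proof}

The iteration in the last proof can be continued through the countable ordinals
for any perfectly normal compact space.
Under~$\PFA$, Fremlin's problem thus comes down to the question whether all
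fibres with three or more points have disappeared by some countable stage.

\end{document}
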